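\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ssz}{\mathrm{ssize}}
\newcommand{\vsz}{\mathrm{vsize}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{\bf Discovering inseparable roots:\\ VNP is closed under factoring over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser conjectured that VNP is closed under factoring. This is known in characteristic zero (Chou, Kumar and Solomon) and over finite fields (Bhargav, Dwivedi and Saxena). We prove it over all the remaining fields, including the imperfect ones.

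In positive characteristic we show more. Let $f\neq0$ be an exponential sum of a size-$s$ circuit of \emph{unrestricted} degree. Then every degree-$d$ factor of $f$, whatever its multiplicity, has VNP complexity $\poly(s,d)$ over the base field. This is the Factors conjecture with VNP in place of VP. Earlier it was known for circuits over finite fields, when the multiplicity is prime to the characteristic. Over algebraically closed fields the bound extends to \emph{systems} of equations: it holds for every degree-$d$ hypersurface that is a projection of a component of the solution set.

The proofs replace Newton iteration by a closed formula, which needs no nonvanishing derivative or Jacobian. The formula comes from a maximal product of the equations that survives modulo a Frobenius power. The same device, together with the Brian\c{c}on--Skoda theorem, takes $p^k$-th roots of all the coefficients of a polynomial without leaving the base field.
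\end{abstract}

\section{Introduction}

A class of polynomial families is \emph{closed under factoring} if it contains every family of divisors of its nonzero members. Dutta, Saxena and Sinhababu \cite{DSS} studied this property by approximating power series roots. Their methods weaken when the multiplicity of a root is exponential or is divisible by the characteristic, and also when the field is not algebraically closed. They asked whether VNP is closed under factoring, and whether such results can be obtained over all fields. For VNP in positive characteristic, we handle these three difficulties together.

We recall the models. A \emph{circuit} over a field $\F$ has addition and multiplication gates of fan-in two, and its leaves are variables or elements of $\F$. A circuit of size $s$ has degree at most $2^s$. The class VP consists of the families with polynomially bounded number of variables, degree and circuit size. An \emph{exponential sum} for $f\in\F[x]$, where $x=(x_1,\dots,x_n)$, is an identity
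\[
 f(x)=\sum_{u\in\{0,1\}^t}C(x,u)
\]
with $C$ a circuit over $\F$. The \emph{sum size} $\ssz(f)$ is the least $s$ for which such an identity exists with $n+t+\mathrm{size}(C)\le s$. The \emph{VNP size} $\vsz(f)$ is defined in the same way, with the added condition $\deg C\le s$. The class VNP consists of the families with polynomially bounded $\vsz$ \cite{Val79}. Note that $\ssz$ is small for every small circuit, even one of exponential degree.

\subsection{Previously known closure results}

In characteristic zero, closure under factoring is known for VP \cite{Kal89}, for VNP \cite{CKS}, for branching programs \cite{ST}, and for formulas and constant-depth circuits \cite{BKRRSS}. See \cite{BDS25} for a survey.

In characteristic $p$, a factor $g$ may have multiplicity $p^ke$ with $k>0$ and $p\nmid e$. The usual methods then produce only $g^{p^k}$. Andrews \cite{And} removes the power for circuits, at a cost exponential in the number of variables. Bhargav, Dwivedi and Saxena \cite{BDS24} proved that VNP is closed under factoring over every \emph{finite} field. They bound the Boolean complexity of the coefficients, which uses finiteness. To our knowledge, B\"urgisser's conjecture that VNP is closed under factoring \cite[Conj.~2.1]{Bur00} has remained open over infinite fields of positive characteristic.

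For circuits of exponential degree, the \emph{Factors conjecture} \cite[Conj.~8.3]{Bur00} predicts that a degree-$d$ factor of a size-$s$ circuit has size $\poly(s,d)$. In characteristic zero it holds for approximative complexity \cite{Bur04}, and it holds exactly if the radical has low degree \cite{DSS}. Over finite fields, low-degree irreducible factors of multiplicity prime to $p$ are in VNP \cite{BDS24}. For systems of equations, Lecerf \cite{Lec} gave a Newton operator for multiple solutions. Its cost is polynomial in the multiplicity, which is too large in our setting.

\subsection{Our results}

\begin{theorem}\label{t:vnp}
Over every field, VNP is closed under factoring.
\end{theorem}

Characteristic zero is covered by \cite{CKS}. So, from now on, $\F$ is an \emph{arbitrary} field of characteristic $p>0$. The polynomial bounds below may depend on $p$, but not otherwise on $\F$. Theorem~\ref{t:vnp} follows from a stronger statement, in which $f$ may have exponential degree.

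\begin{theorem}[Low-degree factors]\label{t:factor}
Let $0\ne f\in\F[x]$ have $\ssz(f)\le s$. Every factor $g\in\F[x]$ of $f$ of degree $d$ has $\vsz(g)\le\poly(s,d)$ over $\F$.
\end{theorem}

In particular, if $\mathrm{VP}=\mathrm{VNP}$ over $\F$, then polynomial-degree factors of polynomial-size circuits are in VP. A family refuting the Factors conjecture over $\F$ would therefore separate VP from VNP over $\F$.

A factor is a component of the zero set of one equation. Next we allow many equations, and also variables that have to be eliminated.

\begin{theorem}[Low-degree eliminants]\label{t:system}
Let $\F$ be algebraically closed. Let $f_1,\dots,f_r\in\F[x,z]$ have sum size at most $s$, with $r\le s$. Let $g\in\F[x]$ be irreducible of degree $d$. Suppose that some irreducible component of $\{f_1=\dots=f_r=0\}$ projects onto a dense subset of $\{g=0\}$. Then $\vsz(g)\le\poly(s,d)$.
\end{theorem}

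The degree of the component, its multiplicity, and the inseparable degree of the projection may all be exponential. For example, let $h_1,\dots,h_n\in\F[z]$ have transcendence degree $n-1$ and circuits of size $s$. Applying the theorem to the equations $x_i=h_i(z)$ shows that their minimal annihilating polynomial $g$ has $\vsz(g)\le\poly(n,s,\deg g)$.

For a power $q$ of $p$, the \emph{twist} of a polynomial or power series $g=\sum_a g_ax^a$ is
\[
 g^{(q)}:=\sum_a g_a^{\,q}\,x^a .
\]
Twisting is a ring homomorphism, and $g^q=g^{(q)}(x_1^q,\dots,x_n^q)$. Over a perfect field, a twist is undone by taking $q$-th roots of the constants of the circuit. Over an imperfect field these roots may generate an extension of exponential degree, even when $q=p$. We show that this extension is never needed.

\begin{theorem}[Untwisting]\label{t:untwist}
Let $g\in\F[x]$ and $q=p^k$. If $\ssz(g^{(q)})\le s$ over $\F$, then $\ssz(g)\le\poly(s,k)$ over $\F$.
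\end{theorem}

\noindent{\bf Scope.} All our upper bounds are for exponential sums. We do not prove the Factors conjecture for circuits, nor that VP is closed under $p$-th roots.

\subsection{Proof techniques}

{\bf A root formula without derivatives.}
Suppose $f(x,y)=(y-\varphi)^eU$ near the origin, where $\varphi(0)=0$ and $U$ is a unit. If $Q$ is a large power of $p$, then $(y-\varphi)^Q=y^Q-\varphi^Q$ agrees with $y^Q$ to high precision. Thus we can reduce modulo this power of the unknown factor without knowing $\varphi$. Let $f^N$ be the last power of $f$ that survives the reduction. It is annihilated by $y^q-\varphi^q$ for every power $q\ge e$ of $p$. So $\varphi^q$ is, to high precision, a ratio of two coefficients of $f^N$.

This resembles the classical methods of Bernoulli and K\"onig, which approximate a root by a ratio of Taylor coefficients. A different closed formula, due to Furstenberg, underlies \cite{BKRRSS}.

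\medskip\noindent{\bf Maximal products.}
For a system, we replace $f^N$ by a maximal surviving product $f_1^{N_1}\cdots f_r^{N_r}$. Such products are familiar from the theory of $F$-thresholds \cite{MTW}. For untwisting there are exponentially many equations, one for each coefficient of $g$. We build the product one base-$p$ digit at a time, and the Brian\c{c}on--Skoda theorem shows that each digit needs only polynomially many factors.

\medskip\noindent{\bf Exponential sums in characteristic $p$.}
The identity $(\sum_uC)^p=\sum_uC^p$ makes exponentially high powers of an exponential sum cheap. Extracting a coefficient of exponential order is cheap too. These facts go back to Malod \cite{Mal}. Our proofs of them use the finite field interpolation of \cite{BDS24}, after replacing the constants by variables.

\subsection{Proof overview}

To prove Theorem~\ref{t:factor}, we apply the map $x\mapsto x+\alpha y+\beta$ of \cite{DSS}, after which $g$ splits into power series roots. The root formula gives a twist of each root, over an extension of degree at most $d$. Norms combine these into a twist of $g$ over $\F$, and Theorem~\ref{t:untwist} removes the twist. Theorem~\ref{t:system} follows the same plan, using the root formula for systems. No step is iterated, so only a constant number of polynomial blow-ups are nested.

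\section{Preliminaries}

We write $\ideal{x}$ for $\ideal{x_1,\dots,x_n}$, and $\varphi^{\le d}$ for the truncation of $\varphi$ to degree $d$. The coefficient of $w^\gamma$ in $f(x,w)$ is $[w^\gamma]f$; it is a polynomial in $x$. For an ideal $J$ and a power $q$ of $p$, the ideal $J^{[q]}$ is generated by the $q$-th powers of the elements of $J$, or equivalently of any set of generators.

The next lemma is proved in Appendix~\ref{app}. Exponents are always written in binary.

\begin{lemma}[Basic operations]\label{l:ops}
Let $f=\sum_af_ax^a$.
\begin{enumerate}[(i)]
\item \emph{(Monomial maps)} Suppose a Boolean circuit of size $s$ maps each exponent vector $a$ to an exponent vector $\pi(a)$ or to $\bot$. If $\ssz(f)\le s$, then $\sum_{\pi(a)\neq\bot}f_az^{\pi(a)}$ has sum size $\poly(s)$.
\item \emph{(Composition)} If $P,f_1,\dots,f_r$ have sum size at most $s$, then $P(f_1,\dots,f_r)$ has sum size $\poly(s)$.
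\item \emph{(Small extensions)} Let $[E:\F]\le s$, and let $f\in E[x]$ have sum size at most $s$ over $E$. Then the coordinates of $f$ in any $\F$-basis of $E$ have sum size $\poly(s)$ over $\F$.
\item \emph{(Low degree)} If $\ssz(f)\le s$ and $\deg f\le d$, then $\vsz(f)\le\poly(s,d)$.
\end{enumerate}
\end{lemma}

Part (i) covers truncation and coefficient extraction. Part (ii) covers $f^N$, at a cost polynomial in $\log N$. We also use two standard results.

\begin{proposition}[B\'ezout; see {\cite[\S12.3]{Ful}}]\label{p:bez}
Consider a system of equations of degree at most $D$ in $m$ variables. Its local algebra at an isolated zero has length at most $D^m$.
\end{proposition}

If there are more than $m$ equations, one first replaces them by $m$ general linear combinations. The zero stays isolated and the length does not decrease.

\begin{proposition}[{\cite{LS}, \cite[Chaps.~8 and 13]{HS}}]\label{p:bs}
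Let $O$ be a regular local ring of dimension $m\ge1$ with infinite residue field, and let $J$ be a proper ideal. Then $J$ is integral over an ideal $J_0\subseteq J$ generated by $m$ elements (Northcott--Rees). Moreover, $J^{\,l+m-1}\subseteq J_0^{\,l}$ for all $l\ge1$ (Brian\c{c}on--Skoda).
\end{proposition}

\section{Power series roots without derivatives}

\begin{theorem}[Root formula]\label{t:root}
Let $E$ have characteristic $p$. Let $f\in E[x,y]$ satisfy $f=(y-\varphi)^eU$ in $\overline E[[x,y]]$, where $e\ge1$, $\varphi\in\overline E[[x]]$, $\varphi(0)=0$ and $U(0,0)\ne0$. Let $q,Q$ be powers of $p$ with $e\le q<Q$. Put
\[
 N:=\lfloor (Q-1)/e\rfloor,\qquad A:=[y^{Ne}](y^qf^N),\qquad B:=[y^{Ne}]f^N .
\]
Then $B(0)\neq0$ and $A\equiv\varphi^qB \pmod{\ideal{x}^Q}$.
\end{theorem}

\begin{proof}
Since $f(0,y)^N=y^{Ne}U(0,y)^N$, we have $B(0)\ne0$. Also $Ne+q\ge(N+1)e\ge Q$. Hence $(y^q-\varphi^q)f^N=(y-\varphi)^{Ne+q}U^N$ is a multiple of $(y-\varphi)^Q=y^Q-\varphi^Q$. It therefore lies in $\ideal{y^Q}+\ideal{x}^Q$. As $Ne<Q$, its coefficient of $y^{Ne}$ lies in $\ideal{x}^Q$.
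\end{proof}

The version for systems holds at a general point of a component.

\begin{theorem}[Root formula for systems]\label{t:rootsys}
Let $\F$ be algebraically closed. Let $f_1,\dots,f_r\in\F[x,w]$ have degree at most $D$, where $w=(w_1,\dots,w_m)$, and let $V$ be their zero set. Let $Y$ be an irreducible component of $V$ of dimension $n$ whose projection to the $x$-space $\F^n$ is dense. Let $q,Q$ be powers of $p$ with $D^m\le q\le Q$.

Then there are a product $W=\prod_if_i^{N_i}$ with all $N_i<Q$, a vector $\gamma\in\{0,\dots,Q-1\}^m$, and a dense open set $Y^\circ\subseteq Y$ with the following property. Translate any point of $Y^\circ$ to the origin, and put
\[
 A:=[w^\gamma](w_1^qW),\qquad B:=[w^\gamma]W .
\]
Then $B(0)\ne0$. Moreover, if $\varphi\in\F[[x]]$ equals $w_1$ in the completed local ring of $Y$ at the origin, then $A\equiv\varphi^qB\pmod{\ideal{x}^{Q/q}}$.
\end{theorem}

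\begin{proof}
\emph{The product.} Let $K=\F(Y)\supseteq\F(x)$, and let $\psi_i\in\F[Y]$ be the restriction of $w_i$ to $Y$. View the $f_i$ as polynomials in $K[w]$. The hypotheses on $Y$ say that its generic point is an isolated point of the system over $\F(x)$. This persists under field extension, so $\psi\in K^m$ is an isolated zero. By Proposition~\ref{p:bez},
\begin{equation}\label{e:nil}
 (w_1-\psi_1)^q\in\ideal{f_1,\dots,f_r}\quad\text{in the localization of $K[w]$ at $\psi$.}
\end{equation}
Let $\mathfrak b:=\ideal{w_1^Q-\psi_1^Q,\dots,w_m^Q-\psi_m^Q}\subseteq K[w]$. The ring $K[w]/\mathfrak b$ is local and supported at $\psi$, and each $f_i^Q$ lies in $\mathfrak b$. Choose $(N_i)$ maximal, in the componentwise order, with $W=\prod_if_i^{N_i}\notin\mathfrak b$. Then $f_iW\in\mathfrak b$ for every $i$. By \eqref{e:nil},
\begin{equation}\label{e:eig}
 (w_1^q-\psi_1^q)\,W\in\mathfrak b .
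\end{equation}
Since $W\notin\mathfrak b$, its Taylor expansion at $\psi$ has a nonzero coefficient at some $(w-\psi)^\gamma$ with all $\gamma_i<Q$. This coefficient is a nonzero function $\theta\in\F[Y]$.

\emph{The open set.} Choose a dense open set $Y^\circ\subseteq Y$ on which three conditions hold: $\theta\ne0$; the map $Y\to\F^n$ is flat; and each point is isolated in its fibre of $V\to\F^n$. The second is possible by generic flatness. The third is possible because $Y\to\F^n$ is generically finite and the other components of $V$ can be removed.

Translate a point of $Y^\circ$ to the origin. This does not affect $\mathfrak b$, $\theta$ or \eqref{e:eig}. We get $B(0)=\theta(0)\neq0$. Let $(O,\m)$ be the local ring of $Y$ at the origin.

\emph{The congruence.} The monomials $w^\delta$ with all $\delta_i<Q$ form a $K$-basis of $K[w]/\mathfrak b$. For $P\in\F[x,w]$, the coordinate of $P$ at $w^\gamma$ is
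\[
 \sum_{j\in\mathbb N^m}\psi^{Qj}\,[w^{\gamma+Qj}]P\;\equiv\;[w^\gamma]P\pmod{\m^Q}.
\]
So \eqref{e:eig} gives $A\equiv\psi_1^qB\pmod{\m^Q}$. The origin is isolated in its fibre, so $O/\ideal{x}O$ has length at most $q$ by Proposition~\ref{p:bez}. Hence $\m^q\subseteq\ideal{x}O$, and $A-\varphi^qB$ vanishes in the Artinian ring $O/\ideal{x}^{Q/q}O$. A flat local homomorphism is faithfully flat, so $\F[[x]]/\ideal{x}^{Q/q}$ injects into that ring. The congruence follows.
\end{proof}

Both formulas will be used through the following lemma.

\begin{lemma}[Twisted roots]\label{l:twist}
Let $A,B\in E[x]$ have sum size at most $s$ over $E$, with $B(0)\neq0$. Let $q$ be a power of $p$, and let $\varphi\in\overline E[[x]]$ satisfy $A\equiv\varphi^qB\pmod{\ideal{x}^{qd+1}}$. Then $(\varphi^{(q)})^{\le d}$ lies in $E[x]$ and has sum size $\poly(s,d,\log q)$ over $E$.
\end{lemma}

\begin{proof}
Scale $A$ and $B$ so that $B(0)=1$. Put $A_*:=\sum_aA_{qa}x^a$ and $B_*:=\sum_aB_{qa}x^a$. Every exponent in $\varphi^q$ is divisible by $q$, so $A_*\equiv\varphi^{(q)}B_*\pmod{\ideal{x}^{d+1}}$. Therefore
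\[
 (\varphi^{(q)})^{\le d}=\Big(A_*\sum_{i=0}^d(1-B_*)^i\Big)^{\le d}.
\]
Apply Lemma~\ref{l:ops}(i) and (ii).
\end{proof}

\section{Main Results}

\subsection{Staying in the base field: Proof of Theorem~\ref{t:untwist}}

We first show that a maximal product can be chosen with few factors, however many generators the ideal has.

\begin{lemma}[Short maximal product]\label{l:socle}
Let $(O,\m)$ be a regular local ring of characteristic $p$ and dimension $m\ge1$, with infinite residue field. Let $J\subseteq\m$ be generated by a set $\mathcal G$, and let $q=p^k$. Then there is a product $W$ of at most $kpm$ factors $\Delta^{p^j}$, with $\Delta\in\mathcal G$ and $0\le j<k$, such that
\[
 W\notin\m^{[q]}\qquad\text{and}\qquad JW\subseteq\m^{[q]}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:bs} with $l=m(p-1)+1$. Any monomial of degree $l$ in the $m$ generators of $J_0$ is divisible by the $p$-th power of one of them. Hence
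\begin{equation}\label{e:skoda}
 J^{pm}\subseteq J_0^{\,l}\subseteq J_0^{[p]}\subseteq J^{[p]}.
\end{equation}

We construct $W_k,W_{k-1},\dots,W_0$ such that $W_j\notin\m^{[q]}$ and $J^{[p^j]}W_j\subseteq\m^{[q]}$. Start with $W_k=1$. Given $W_{j+1}$, consider the products
\[
 W_{j+1}\cdot(\Delta_1\cdots\Delta_t)^{p^j},\qquad\Delta_1,\dots,\Delta_t\in\mathcal G .
\]
For $t=0$ the product is outside $\m^{[q]}$. For $t\ge pm$ its second factor lies in $J^{[p^{j+1}]}$ by \eqref{e:skoda}, so the product is in $\m^{[q]}$. Let $W_j$ be such a product outside $\m^{[q]}$ with $t$ as large as possible. Then $t<pm$, and $\Delta^{p^j}W_j\in\m^{[q]}$ for every $\Delta\in\mathcal G$. Finally, take $W=W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:untwist}]
Take an exponential sum for $g^{(q)}$ and replace its constants $c_1,\dots,c_m\in\F$ by new variables $z_1,\dots,z_m$. We may assume $1\le m\le s$. This gives a polynomial $\Phi(x,z)=\sum_a\Phi_a(z)x^a$ over $\F_p$, of sum size $O(s)$, with $\Phi_a(c)=g_a^q$ for all $a$.

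Let $\zeta:=(c_1^{1/q},\dots,c_m^{1/q})\in\Fb^m$. Since $\Phi_a$ has coefficients in $\F_p$, we have $\Phi_a(\zeta)^q=\Phi_a(c)=g_a^q$. So all the polynomials
\[
 \Delta_a:=\Phi_a(z)-g_a\in\F[z]
\]
vanish at $\zeta$. Each has sum size $\poly(s)$ over $\F$, by Lemma~\ref{l:ops}(i) and one extra constant $g_a$.

Let $(O,\m)$ be the localization of $\Fb[z]$ at $\zeta$, and let $\mathfrak a:=\ideal{z_1^q-c_1,\dots,z_m^q-c_m}\subseteq\F[z]$. Then $O/\m^{[q]}=\Fb[z]/\mathfrak a\Fb[z]$, and this ring contains $\F[z]/\mathfrak a$. Apply Lemma~\ref{l:socle} with $\mathcal G=\{\Delta_a\}_a$. We obtain $W\in\F[z]$ with $W\notin\mathfrak a$ and $\Delta_aW\in\mathfrak a$ for all $a$. In other words,
\begin{equation}\label{e:desc}
 \Phi(x,z)\,W(z)\;\equiv\;g(x)\,W(z)\pmod{\mathfrak a}.
\end{equation}
By Lemma~\ref{l:ops}(ii), the left side has sum size $\poly(s,k)$ over $\F$.

The monomials $z^b$ with all $b_i<q$ form a basis of $\F[z]/\mathfrak a$. Choose $b$ such that the coordinate $\kappa\in\F$ of $W$ at $z^b$ is nonzero. By \eqref{e:desc}, the coordinate of $\Phi W$ at $z^b$ is $\kappa g(x)$. To compute this coordinate, send each monomial $x^az^{b+qj}$ to $x^az^j$, discard all other monomials, and set $z=c$. Lemma~\ref{l:ops}(i) now gives $\ssz(g)\le\poly(s,k)$.
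\end{proof}

\subsection{Low degree factors: Proof of Theorems~\ref{t:vnp} and~\ref{t:factor}}\label{s:factor}

\begin{proof}[Proof of Theorem~\ref{t:factor}]
By Lemma~\ref{l:ops}(iv) it suffices to bound $\ssz(g)$. We may assume $|\F|>2d(d+2^s)$. Otherwise we pass to an extension of degree $O(s+\log d)$, and return by Lemma~\ref{l:ops}(iii) with a basis containing $1$. Since $g$ has at most $d$ irreducible factors, we may then assume that $g$ is irreducible over $\F$.

The irreducible factors of $g$ over $\Fb$ are conjugate over $\F$. So they all have the same multiplicity in $g$, and they all have the same multiplicity in $f$. Let $G$ be their product, each taken once. Up to a constant factor,
\[
 g=G^{\iota},\qquad f=G^eh,\qquad\gcd(G,h)=1,\qquad 1\le e\le2^s .
\]

\emph{Step 1: Splitting.}
An irreducible polynomial over the perfect field $\Fb$ has a nonzero partial derivative. Hence we can choose $\alpha\in\F^n$ such that the top homogeneous part of $G$ does not vanish at $\alpha$, and each irreducible factor of $G$ has nonzero derivative in direction $\alpha$. This only requires avoiding the zeros of a nonzero polynomial of degree at most $2d$.

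Now $G(x+\alpha y)$ has constant leading coefficient in $y$, and it is coprime to $h(x+\alpha y)\cdot\partial_yG(x+\alpha y)$. The resultant in $y$ of these two polynomials is nonzero and has degree at most $2d(d+2^s)$. Choose $\beta\in\F^n$ at which it does not vanish. Then $G(\alpha y+\beta)$ has simple roots $\mu\in\Fb$, and $h(\alpha\mu+\beta)\ne0$ for each of them. By Hensel's lemma applied to $G$,
\begin{equation}\label{e:split}
 g(x+\alpha y+\beta)=c\prod_\mu(y-\varphi_\mu)^{\iota},\qquad c\in\F^*,\quad\varphi_\mu\in\Fb[[x]],\quad\varphi_\mu(0)=\mu .
\end{equation}

\emph{Step 2: One root.}
Let $q$ be the least power of $p$ with $q\ge2^s$, and let $Q$ be the least power of $p$ with $Q>qd$. Fix a root $\mu$. The field $E:=\F(\mu)$ has degree at most $d$ over $\F$. The polynomial $f(x+\alpha(y+\mu)+\beta)\in E[x,y]$ equals $(y-(\varphi_\mu-\mu))^e$ times a unit of $\Fb[[x,y]]$.

Theorem~\ref{t:root} gives $A,B\in E[x]$ with $B(0)\neq0$ and $A\equiv(\varphi_\mu-\mu)^qB\pmod{\ideal{x}^{qd+1}}$. By Lemma~\ref{l:ops}(i) and (ii), both have sum size $\poly(s,d)$. We apply Lemma~\ref{l:twist} and add the constant $\mu^q$. This shows that
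\[
 \rho_\mu:=(\varphi_\mu^{(q)})^{\le d}
\]
lies in $E[x]$ and has sum size $\poly(s,d)$ over $E$.

\emph{Step 3: Norms.}
Factor $g(\alpha y+\beta)=c\prod_jP_j^{m_j}$, with the $P_j$ distinct, monic and irreducible over $\F$. Choose a root $\mu_j$ of $P_j$. Let $E_j:=\F(\mu_j)$, and let $\iota_j$ be the inseparable degree of $E_j/\F$. Each root of $P_j$ has multiplicity $\iota_j$ in $P_j$, so \eqref{e:split} gives $m_j\iota_j=\iota$.

Let $\sigma$ be an $\F$-automorphism of $\Fb$. Then $\sigma(\varphi_\mu)$ is a root of \eqref{e:split} with constant term $\sigma(\mu)$, so it equals $\varphi_{\sigma(\mu)}$. Hence $\sigma(\rho_\mu)=\rho_{\sigma(\mu)}$, and
\[
 \mathrm{Norm}_{E_j(x)/\F(x)}(\rho_{\mu_j})=\prod_{\mu:\,P_j(\mu)=0}\rho_\mu^{\,\iota_j}.
\]
Setting $y=0$ in \eqref{e:split} and twisting, we obtain
\begin{equation}\label{e:norm}
 \big(g(x+\beta)\big)^{(q)}=\big((-1)^dc\big)^q\Big(\prod_j\mathrm{Norm}_{E_j(x)/\F(x)}(\rho_{\mu_j})^{m_j}\Big)^{\le d}.
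\end{equation}
Each norm is a determinant of order at most $d$. Its entries are $\F$-linear combinations of the coordinates of $\rho_{\mu_j}$. The determinant has polynomial-size circuits, so by Lemma~\ref{l:ops}(i)--(iii) the polynomial \eqref{e:norm} has sum size $\poly(s,d)$ over $\F$.

\emph{Step 4: Untwisting.}
We have $g(x+\beta)\in\F[x]$ and $\log q=O(s)$. By Theorem~\ref{t:untwist}, $g(x+\beta)$ has sum size $\poly(s,d)$ over $\F$. Translating by $-\beta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vnp}]
Over fields of characteristic zero, this is the theorem of \cite{CKS}. In characteristic $p$, let $g$ divide $f\neq0$. Then $\ssz(f)\le\vsz(f)$ and $\deg g\le\vsz(f)$, so Theorem~\ref{t:factor} gives $\vsz(g)\le\poly(\vsz(f))$.
\end{proof}

\subsection{Systems of equations: Proof of Theorem~\ref{t:system}}

\begin{proof}[Proof of Theorem~\ref{t:system}]
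Let $Y_0$ be the given component. Choose $\alpha$ as in Step~1 above, with $G=g$. Replace each $f_i(x,z)$ by $f_i(x+\alpha y,z)$. The new zero set has the component
\[
 Y:=\{(x,y,z):(x+\alpha y,z)\in Y_0\}\;\cong\;Y_0\times\F .
\]
It projects densely into the irreducible hypersurface $H:=\{g(x+\alpha y)=0\}\subseteq\F^{n+1}$. The map from $H$ to the $x$-space is finite and surjective.

Thus $x_1,\dots,x_n$ are algebraically independent on $Y$, and $y$ is algebraic over them. Extend $x$ to a transcendence basis $x'$ of $\F(Y)$ by adding some of the variables $z$. Let $w$ consist of $w_1:=y$ and the remaining variables $z$. Theorem~\ref{t:rootsys} applies to $Y$ in the coordinates $(x',w)$, with $D=2^s$ and $m\le s+1$. Take the least powers $q,Q$ of $p$ with $q\ge D^m$ and $Q\ge q(qd+1)$, and let $W,\gamma,Y^\circ$ be as in that theorem.

By Chevalley's theorem, the image of $Y^\circ$ contains a dense open subset of $H$. The complement of that subset in $H$ has dimension less than $n$. So we can choose $\beta\in\F^n$ such that $g(\alpha y+\beta)$ has $d$ distinct roots $\mu$, and each point $(\beta,\mu)$ lifts to a point of $Y^\circ$. Then \eqref{e:split} holds with $\iota=1$.

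Fix $\mu$ and translate its lift to the origin. In the completed local ring of $Y$ there, the equation of $H$ vanishes, and it is a unit times $w_1-(\varphi_\mu-\mu)$. Hence $w_1=\varphi_\mu-\mu$ in that ring. Theorem~\ref{t:rootsys} gives $A,B\in\F[x']$ with $B(0)\neq0$ and
\[
 A\equiv(\varphi_\mu-\mu)^qB\pmod{\ideal{x'}^{qd+1}} .
\]
Since $r\le s$ and $\log Q=O(s^2+\log d)$, both $A$ and $B$ have sum size $\poly(s,d)$ by Lemma~\ref{l:ops}. By Lemma~\ref{l:twist}, so does $\rho_\mu:=(\varphi_\mu^{(q)})^{\le d}$.

Finally, $(g(x+\beta))^{(q)}$ is a constant multiple of $(\prod_\mu\rho_\mu)^{\le d}$. We conclude by Theorem~\ref{t:untwist}, a translation, and Lemma~\ref{l:ops}(iv).
\end{proof}

\section{Extensions}

\subsection{Closure of the approximative class}

Over an algebraically closed field, $\overline{\mathrm{VNP}}$ is obtained by replacing each set $\{f:\vsz(f)\le s\}$ by its Zariski closure. Its closure under factoring was also asked about in \cite{DSS}.

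\begin{theorem}
Over an algebraically closed field of characteristic $p$, the class $\overline{\mathrm{VNP}}$ is closed under factoring.
\end{theorem}

\begin{proof}
Let $f\ne0$ lie in the closure of $S:=\{f':\ssz(f')\le s\}$. It suffices to treat an irreducible factor $g$ of $f$, of degree $d$. Run Steps 1--3 of Section~\ref{s:factor} on $f$; the identities there use only that $\deg f\le2^s$. Freeze all the chosen constants and exponents, including the scaling in Lemma~\ref{l:twist}.

The right side of \eqref{e:norm} is then a polynomial map $\Theta$ of the coefficients of $f$. The size analysis shows that $\Theta(S)\subseteq T:=\{g':\vsz(g')\le t\}$ for some $t=\poly(s,d)$. By continuity, $(g(x+\beta))^{(q)}=\Theta(f)$ lies in the closure of $T$. As the field is perfect, twisting is a Zariski homeomorphism that maps $T$ onto itself. So $g(x+\beta)$ lies in the closure of $T$, and we translate back.
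\end{proof}

\subsection{Division by a non-unit}

In \cite{DSS} the Factors conjecture is reduced to eliminating a division by a high-degree non-unit. For exponential sums in characteristic $p$, such a division can be eliminated.

\begin{theorem}
Let $A,B\in\F[x]$ have sum size at most $s$, with $B\neq0$. Suppose $R:=A/B$ lies in $\F[[x]]$. Then $\vsz(R^{\le d})\le\poly(s,d)$.
\end{theorem}

\begin{proof}
Let $x^b$ be a monomial of $B$ that is minimal under divisibility. Let $Q$ be the least power of $p$ exceeding $d$. If $x^a$ has degree at most $d$, then $x^{Qb}$ is the only monomial of $B^Q$ that divides $x^{Qb+a}$. So the coefficient of $x^{Qb+a}$ in $AB^{Q-1}=RB^Q$ is $B_b^{\,Q}R_a$. Apply Lemma~\ref{l:ops}.
\end{proof}

\subsection{Hitting sets for high degree circuits}

Theorem~\ref{t:factor} lets the generator of Kabanets and Impagliazzo \cite{KI} work against circuits of exponential degree in any positive characteristic. The hardness it needs is hardness for VNP.

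\begin{corollary}
Let $g$ be multilinear in $m$ variables. Let $S_1,\dots,S_n$ be $m$-element sets of indices, with pairwise intersections of size at most $\log_2n$. Suppose a nonzero $f$ with $\ssz(f)\le s$ satisfies $f(g(z_{S_1}),\dots,g(z_{S_n}))=0$. Then $\vsz(g)\le\poly(s,m)$.
\end{corollary}

\begin{proof}
For some $i$, the polynomial $f(g(z_{S_1}),\dots,g(z_{S_{i-1}}),x_i,\dots,x_n)$ is nonzero and vanishes at $x_i=g(z_{S_i})$. Fix all variables other than $x_i$ and $z_{S_i}$ so that it stays nonzero. If $\F$ is finite, we do this in an extension of degree $\poly(s,m)$. Each $g(z_{S_j})$ with $j<i$ now has at most $n$ monomials. So $x_i-g(z_{S_i})$ divides a nonzero polynomial of sum size $\poly(s,m)$. Apply Theorem~\ref{t:factor} and Lemma~\ref{l:ops}.
\end{proof}

\section{Conclusion}

For VNP in positive characteristic, low-degree factors stay in the class regardless of their multiplicity and of the base field. Three questions remain.
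\begin{enumerate}
\item Is VP closed under $p$-th roots, and does the Factors conjecture hold? Our formulas extract coefficients of exponential order, which circuits are not known to do efficiently.
\item Does Theorem~\ref{t:factor} hold in characteristic zero for $f$ of exponential degree?
\item Is $\overline{\mathrm{VNP}}=\mathrm{VNP}$ in characteristic $p$? Theorem~\ref{t:rootsys} expands a component at a general point, whereas a limit calls for an expansion at a singular one.
\end{enumerate}

\begin{thebibliography}{BKRRSS26}\small

\bibitem[And20]{And} R.~Andrews. Algebraic hardness versus randomness in low characteristic. In \emph{CCC}, 2020. arXiv:2005.10885.

\bibitem[BDS24]{BDS24} C.~S.~Bhargav, P.~Dwivedi, and N.~Saxena. Learning the coefficients: A presentable version of border complexity and applications to circuit factoring. In \emph{STOC}, 2024.

\bibitem[BDS25]{BDS25} C.~S.~Bhargav, P.~Dwivedi, and N.~Saxena. A primer on the closure of algebraic complexity classes under factoring. arXiv:2506.19604, 2025.

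\bibitem[BKRRSS26]{BKRRSS} S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf. Closure under factorization from a result of Furstenberg. In \emph{STOC}, 2026. arXiv:2506.23214.

\bibitem[B\"ur00]{Bur00} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.

\bibitem[B\"ur04]{Bur04} P.~B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Found.\ Comput.\ Math.}, 4(4):369--396, 2004.

\bibitem[CKS19]{CKS} C.-N.~Chou, M.~Kumar, and N.~Solomon. Closure results for polynomial factorization. \emph{Theory of Computing}, 15(13), 2019.

\bibitem[DSS22]{DSS} P.~Dutta, N.~Saxena, and A.~Sinhababu. Discovering the roots: Uniform closure results for algebraic classes under factoring. \emph{J.~ACM}, 69(3), 2022. arXiv:1710.03214.

\bibitem[Ful98]{Ful} W.~Fulton. \emph{Intersection Theory}. Springer, second edition, 1998.

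\bibitem[HS06]{HS} C.~Huneke and I.~Swanson. \emph{Integral Closure of Ideals, Rings, and Modules}. Cambridge University Press, 2006.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. \emph{Randomness and Computation}, 5:375--412, 1989.

\bibitem[KI04]{KI} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput.\ Complexity}, 13:1--46, 2004.

\bibitem[Lec02]{Lec} G.~Lecerf. Quadratic Newton iteration for systems with multiplicity. \emph{Found.\ Comput.\ Math.}, 2(3):247--293, 2002.

\bibitem[LS81]{LS} J.~Lipman and A.~Sathaye. Jacobian ideals and a theorem of Brian\c{c}on--Skoda. \emph{Michigan Math.~J.}, 28:199--222, 1981.

\bibitem[Mal07]{Mal} G.~Malod. The complexity of polynomials and their coefficient functions. In \emph{CCC}, 2007.

\bibitem[MTW05]{MTW} M.~Musta\c{t}\u{a}, S.~Takagi, and K.~Watanabe. F-thresholds and Bernstein--Sato polynomials. In \emph{European Congress of Mathematics}, 2005.

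\bibitem[ST21]{ST} A.~Sinhababu and T.~Thierauf. Factorization of polynomials given by arithmetic branching programs. \emph{Comput.\ Complexity}, 30(2):15, 2021.

\bibitem[Val79]{Val79} L.~G.~Valiant. Completeness classes in algebra. In \emph{STOC}, 1979.

\end{thebibliography}

\appendix
\section{Basic operations on exponential sums}\label{app}

A \emph{Boolean description} of $f\in\F[x]$ of size $T$ is an identity
\[
 f=\sum_{a,b,v}\mathcal B(a,b,v)\,c^bx^a .
\]
Here $c$ is a tuple of elements of $\F$, and $\mathcal B$ is a Boolean circuit of size $T$, counting its inputs. The sum runs over all inputs of $\mathcal B$, where $a,b$ are exponent vectors and $v$ is a bit string.

\begin{lemma}[Normal form]\label{l:normal}
If $\ssz(f)\le s$, then $f$ has a Boolean description of size $\poly(s)$. Conversely, a Boolean description of size $T$ gives $\ssz(f)\le\poly(T)$ and $\vsz(f)\le\poly(T,\deg f)$.
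\end{lemma}

\begin{proof}
Replace the constants $c_1,\dots,c_m$ of an exponential sum for $f$ by variables $z$. This gives $\Phi(x,z)=\sum_uC(x,z,u)$ over $\F_p$, of degree at most $2^s$, with $f=\Phi(x,c)$. Let $L$ be the smallest finite field of characteristic $p$ with $|L|>2^s+1$. Let $\lambda:L\to\F_p$ be $\F_p$-linear with $\lambda(1)=1$.

For $|j|\le2^s$, the sum $\sum_{\xi\in L^*}\xi^j$ equals $-1$ if $j=0$, and equals $0$ otherwise. So, if all entries of $a,b$ are at most $2^s$, the coefficient of $x^az^b$ in $\Phi$ is
\[
 \sum_{\xi\in(L^*)^{n+m}}\ \sum_u\ \lambda\Big((-1)^{n+m}\,\xi^{-(a,b)}\,C(\xi,u)\Big).
\]
View each summand as an integer in $\{0,\dots,p-1\}$. It is computed from $(a,b,\xi,u)$ by a Boolean circuit of size $\poly(s)$. Put $v=(\xi,u,l)$. Let $\mathcal B$ accept exactly when $a,b,\xi$ are valid encodings in their ranges and the integer $l$ lies between $1$ and that summand. This is a Boolean description of $f$.

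The converse is Valiant's criterion \cite{Val79}. Add a summation bit for each gate of $\mathcal B$. Multiply the output bit by one constant-size polynomial per gate, which checks that gate. If $b_{ij}$ are the bits of $b_i$, then
\[
 c^b=\prod_{i,j}\big(1-b_{ij}+b_{ij}c_i^{2^j}\big),
\]
where each $c_i^{2^j}$ is a constant. Treat $x^a$ in the same way, using repeated squaring. This bounds $\ssz(f)$.

If $\deg f\le d$, the terms in which some $a_i$ exceeds $d$ add up to zero and can be dropped. Each $a_i$ then needs only $\lceil\log_2(d+1)\rceil$ bits, so the summand has degree $\poly(T,d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ops}]
Part (iv) is contained in Lemma~\ref{l:normal}.

For (i), take a Boolean description of $f$. Make $a$ part of the string $v$, introduce a new exponent vector $a'$, and let $\mathcal B$ also check that $\pi(a)=a'$.

For (ii), take a Boolean description $P=\sum\mathcal B(a,b,v)c^bz^a$. For $1\le l<p$, let $\eta_{ijl}$ be the bit that says whether the $j$-th base-$p$ digit of $a_i$ is at least $l$. Add these bits to $v$, and let $\mathcal B$ check them. On accepted inputs,
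\[
 \prod_if_i^{a_i}=\prod_{i,j,l}\big(1-\eta_{ijl}+\eta_{ijl}f_i^{p^j}\big).
\]
If $f_i=\sum_uC_i(x,u)$, then by Frobenius the factor indexed by $(i,j,l)$ equals
\[
 \sum_u\Big((1-\eta_{ijl})\prod_t(1-u_t)+\eta_{ijl}\,C_i(x,u)^{p^j}\Big).
\]
There are $\poly(s)$ factors, and we use a fresh string $u$ for each. Handling $\mathcal B$ and $c^b$ as in Lemma~\ref{l:normal} gives an exponential sum of size $\poly(s)$.

For (iii), replace each gate by the tuple of its coordinates in the given basis. An operation in $E$ costs $O([E:\F]^3)$ operations in $\F$, and taking coordinates commutes with the sum over $u$.
\end{proof}

\end{document}
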